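# Online Ramsey numbers of a fixed path versus a long path, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every fixed $k\ge3$,
$$\tilde r(P_k,P_n)=\min\Big\{\frac{2k-1}{k+1},\frac53\Big\}\,n+O(1),$$
and that the same holds with $C_n$ in place of $P_n$. The leading coefficient was previously unknown for $k=5,6,7,8$.

## 1. Introduction

In the online Ramsey game, Builder selects an edge of $K_{\mathbb N}$ in each round, and Painter immediately colours it red or blue. The online Ramsey number $\tilde r(G,H)$ is the least number of rounds in which Builder can force a red $G$ or a blue $H$. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices.

### Previous results

Cyman, Dzido, Lapinskas and Lo [6] proved that $\tilde r(P_3,P_n)=\lceil 5(n-1)/4\rceil$ for $n\ge3$. They conjectured that $\tilde r(P_4,P_n)=\lceil 7n/5\rceil-1$ for $n\ge4$. This was proved by Zhang and Zhang [9] and independently by Bednarska-Bzdęga [2]. For longer red paths the best known results are the following.

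* $\tilde r(P_k,P_n)\ge (3n+k-7)/2$ for $n\ge k\ge5$ [6]. That paper conjectured that $\tilde r(P_k,P_n)/n\to3/2$ for every fixed $k\ge5$.
* $\tilde r(P_k,P_n)\le 5n/3+12k$ for $k\ge5$ (Bednarska-Bzdęga [2]).
* $\tilde r(P_{10},P_n)\ge 5n/3-2$ (Mond and Portier [8]). This disproved the conjecture for $k\ge10$.
* For $k=7,8,9$, Adamska and Adamski [1] proved the lower bounds $8n/5-2$, $18n/11-2$ and $5n/3-2$, respectively.
* The limit of $\tilde r(P_k,P_n)/n$ exists [1, 3] and equals the limit of $\tilde r(P_k,C_n)/n$ (Beilis and Curbelo [3]).

### New results

Put
$$\lambda_k=\min\Big\{\frac{2k-1}{k+1},\ \frac53\Big\}.$$

**Theorem 1.** For every $k\ge3$ there is a constant $c_k$ such that, for all $n\ge k$,
$$\lambda_kn-2\le\tilde r(P_k,P_n)\le\tilde r(P_k,C_n)\le\lambda_kn+c_k .$$

This determines the limit in all four remaining cases.

| $k$ | previously known range of $\lim\tilde r(P_k,P_n)/n$ | value proved here |
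|---|---|---|
| 5 | $[3/2,\ 5/3]$ | $3/2$ |
| 6 | $[3/2,\ 5/3]$ | $11/7$ |
| 7 | $[8/5,\ 5/3]$ | $13/8$ |
| 8 | $[18/11,\ 5/3]$ | $5/3$ |

In particular, the $3/2$ conjecture of [6] holds for $k=5$ and for no larger $k$, and the limit is $5/3$ exactly when $k\ge8$. We do not compute the constants $c_5,c_6,c_7$.

The two new ingredients are as follows. Let $v(G)$ be the number of vertices of $G$, and let $v_1(G)$ be the number of vertices of degree one.

**Theorem 2.** If $k\in\{6,7,8\}$ and $G$ has no isolated vertices, then $\tilde r(P_k,G)\ge\lambda_kv(G)-v_1(G)$.

**Theorem 3.** If $k\in\{5,6,7\}$, then $\tilde r(P_k,P_n)\le\lambda_kn+O(1)$.

Theorem 2 refines the potential method of [8] and [1]. The idea of organising a red tree in levels around a central part comes from those papers.

For Theorem 3 we reverse the method. We show that Builder has a fast strategy whenever a certain kind of potential for Painter does not exist. This step is in the spirit of Blackwell's approachability theorem [4]. We then rule out such potentials by hand.

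*Proof of Theorem 1 from Theorems 2 and 3.* For $k=3,4$ the path bounds follow from the exact formulas above. The lower bound follows from [6] for $k=5$, and from Theorem 2 and monotonicity in $k$ for $k\ge6$. The upper bound for paths follows from Theorem 3 for $5\le k\le7$, and from [2] for $k\ge8$.

Passing from paths to cycles costs $O(1)$ rounds, as shown in [3]. Here is a short argument. We may assume $n\ge2k+2$. Builder forces a blue path $v_1\dots v_{n+2k}$ and takes new vertices $z_1,\dots,z_{2k}$. For all $i,j\le 2k$ he selects $z_jv_i$ and $z_jv_{i+n-2}$. These are $4k^2$ disjoint pairs of edges on $6k$ vertices.

By the Erdős–Gallai theorem [7], a $P_k$-free graph on $m$ vertices has at most $(k-2)m/2$ edges. So, unless a red $P_k$ appears, fewer than $3k^2$ of these edges are red. Some pair is then entirely blue, and it closes a blue $C_n$. ∎

## 2. Painter's strategy: proof of Theorem 2

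Fix $k\in\{6,7,8\}$ and put
$$\lambda=\lambda_k,\qquad \varepsilon=\lambda-\tfrac32=\frac{k-5}{2k+2}\in\big(0,\tfrac16\big],\qquad \rho=\lambda-1=\tfrac12+\varepsilon .$$
Let $g(m)=m-1-m\rho$. Then $g(m+m')=g(m)+g(m')+1$, and
$$g(1)=-\rho,\qquad g(2)=-2\varepsilon,\qquad g(k-3)=4\varepsilon,\qquad g(k-2)=\tfrac12+3\varepsilon .$$
Also $g(m)\ge\frac12-3\varepsilon\ge0$ for $m\ge3$.

The *label* of a vertex $v$ is $s(v)=\max\{0,\,2-d_{\rm blue}(v)\}$.

Painter will keep every red component a tree, where single vertices count as components. A component is *small* if it has at most $k-4$ vertices, and *large* otherwise. When a large component arises, Painter fixes a *core* in it, which is a subtree on $k-5$ vertices. The *level* of a vertex in that component is its red distance from the core.

Painter will keep all levels at most 2. A red path then has at most $(k-5)+4$ vertices, so no red $P_k$ appears.

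### The potential

Define the weight $U(C)$ of a red component $C$ as follows.

* A single vertex with label $2$, $1$ or $0$ has weight $-\rho$, $-\frac12$ or $0$, respectively.
* A single edge $xy$ has weight $-\varepsilon\min\{2,\,s(x)+s(y)\}$. We call it *tight* if $s(x)+s(y)\le2$.
* A small component on $m\ge3$ vertices has weight $g(m)$.
* A large component has weight $\varepsilon\sum_{\text{level }1}s(v)+\frac12\sum_{\text{level }2}s(v)$.

Every small component satisfies $U(C)\ge g(|C|)$. Let
$$\Phi=\sum_C\Big(U(C)+\sum_{v\in C}\big(\lambda-\tfrac12s(v)\big)\Big).$$
An untouched vertex contributes 0, so initially $\Phi=0$.

If $s(v)>0$, let $p(v)$ be the decrease in the weight of the component of $v$ when $s(v)$ is lowered by one. Its values are:

| position of $v$ | $p(v)$ |
|---|---|
| single vertex with label 1 | $-1/2$ |
| single vertex with label 2, or in a tight edge | $-\varepsilon$ |
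| in any other small component, or in a core | $0$ |
| level 1 | $\varepsilon$ |
| level 2 | $1/2$ |

If $s(v)=0$, set $p(v)=\frac12$.

**Strategy.** Painter colours the edge $uv$ blue if and only if $p(u)+p(v)\ge0$.

We show that each round preserves the structure described above and increases $\Phi$ by at most 1.

### Blue edges

A blue edge $uv$ increases $\Phi$ by $1-p(u)-p(v)\le1$. This also holds when $u$ and $v$ lie in the same red component. Such a component has at least three vertices, so its weight is an affine function of the labels.

### Red edges

Suppose $p(u)+p(v)<0$, say $p(v)<0$. Since $p\ge-\frac12$ everywhere, both $u$ and $v$ have positive labels, and neither is at level 2.

The component $D$ of $v$ is a single vertex or a tight edge $vv'$. In the second case $s(v')\le1$, and so
$$\varepsilon s(v)+\tfrac12s(v')\le\varepsilon+\tfrac12. \tag{1}$$
The component $C$ of $u$ is different from $D$, so the merged component $C'$ is a tree. We must check that
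$$U(C')\le U(C)+U(D)+1 .$$

*Case 1: $C$ is small.* Put $m=|C'|\le k-2$. It suffices to show that $U(C')\le g(m)$.

* If $m\le k-4$, equality holds. For $m=2$ this uses $s(u)+s(v)\ge2$.
* If $m=k-3$, Painter takes as core the tree $C'$ minus two leaves. Both leaves are at level 1, so $U(C')\le4\varepsilon=g(m)$.
* If $m=k-2$, then $|C|=k-4\ge2$ and $D=vv'$. Painter takes as core the tree $C$ minus a leaf other than $u$. That leaf and $v$ are at level 1, and $v'$ is at level 2. By (1), $U(C')\le3\varepsilon+\frac12=g(m)$.

*Case 2: $C$ is large.* Painter keeps its core.

* If $u$ is at level 1, then $p(v)<-\varepsilon$, so $D$ is a single vertex with label 1. It enters level 2, and $U(C')-U(C)=\frac12=U(D)+1$.
* If $u$ is in the core and $D$ is a single vertex, then $U(C')-U(C)\le2\varepsilon\le\frac12-\varepsilon\le U(D)+1$.
* If $u$ is in the core and $D=vv'$, then (1) gives $U(C')-U(C)\le\varepsilon+\frac12\le1-2\varepsilon\le U(D)+1$.

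### The end of the game

Suppose a component $C$ has $n_i$ vertices with label $i$. Then $U(C)\ge-\frac12n_1-\rho n_2$. Indeed, equality holds for single vertices, and every other component has $U(C)\ge-\varepsilon(n_1+2n_2)$.

Hence $C$ contributes at least $\lambda n_0+(\lambda-1)n_1$ to $\Phi$. When a blue $G$ appears, we therefore have $\Phi\ge\lambda v(G)-v_1(G)$. At least this many rounds have been played. ∎

## 3. A criterion for a fast Builder strategy

From now on $k\in\{5,6,7\}$.

A *type* is a $P_k$-free tree on at most 30 vertices, with each vertex labelled 0, 1 or 2, considered up to isomorphism. It represents a red tree, and a label is the number of further blue edges the vertex can receive. A vertex is *open* if its label is positive.

If $u$ is an open vertex of $T$, then $T^u$ denotes $T$ with the label of $u$ lowered by one. The *join* of $(T,u)$ and $(S,v)$ is the disjoint union of $T$ and $S$ together with the edge $uv$, with all labels unchanged.

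We write a labelled path as the word of its labels in square brackets. For example, $[2]$ is a single vertex and $[210]$ is a path on three vertices.

**Definition.** A *barrier* is a real function $W$ on types with the following properties.

* **(W1)** $W[2]=-(k-2)$ and $W[0]=0$.
* **(W2)** If deleting an edge of $T$ leaves $T_1$ and $T_2$, then $W(T)\ge W(T_1)+W(T_2)$.
* **(W3)** Let $u\in T$ and $v\in S$ be open, where $|T|+|S|\le30$, and let $J$ be the join. Then at least one of the following holds:
  * (blue) $W(T^u)+W(S^v)<W(T)+W(S)$;
  * (red) $J$ is $P_k$-free and $W(J)<W(T)+W(S)+k+1$.

**Proposition 4.** If no barrier exists, then $\tilde r(P_k,P_n)\le\frac{2k-1}{k+1}n+O(1)$.

We use the following classical result, known as the perceptron cycling theorem.

**Theorem (Block and Levin [5]).** For every finite set $F\subset\mathbb R^d$ there is a constant $M$ with the following property. If $z_0=0$, and for all $i<t$ we have $z_{i+1}-z_i\in F$ and $\langle z_i,\,z_{i+1}-z_i\rangle\le0$, then $\|z_t\|\le M$.

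*Proof of Proposition 4.* We may assume that Painter never creates a red $P_k$.

**Vectors.** Call a type *stored* if it is neither $[0]$ nor $[2]$. Take a Euclidean space with an orthonormal basis consisting of one vector $e_T$ for each stored type $T$ and one further vector $e_*$. Put $e_{[0]}=0$ and $e_{[2]}=(k-2)e_*$.

Builder will make steps of four kinds. In the notation of (W2) and (W3), we assign them the following vectors.

| step | vector |
|---|---|
| idle | $e_*$ |
| split | $e_{T_1}+e_{T_2}-e_T$ |
| query with blue outcome | $e_{T^u}+e_{S^v}-e_T-e_S$ |
| query with red outcome ($J$ is $P_k$-free) | $e_J-e_T-e_S+(k+1)e_*$ |

These vectors form a finite set $F$ that depends only on $k$. Let $M$ be an integer given by the Block–Levin theorem.

**Choosing a step.** Let $z$ be the sum of the vectors of all steps so far, and let $z_*=\langle z,e_*\rangle$. If $z_*\le0$, Builder makes an idle step. Otherwise he considers the function
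$$W(T)=-\langle z,e_T\rangle/z_* .$$
It satisfies (W1) and is not a barrier, so (W2) or (W3) fails. If (W2) fails, Builder makes the corresponding split. Otherwise (W3) fails for some $(T,u)$ and $(S,v)$, and he makes that query.

In every case, each possible step vector $f$ satisfies $\langle z,f\rangle\le0$. Hence $\|z\|\le M$ at all times.

**Carrying out a step.** Builder maintains a stock of vertex-disjoint labelled trees of stored types, called *pieces*. A *real* piece is a red tree on the board. A *virtual* piece exists only in his bookkeeping. Initially the stock consists of $M+3$ virtual pieces of each stored type. Let $V$ be their total number of vertices, which depends only on $k$.

When a step needs a piece of type $[2]$, Builder *takes* a previously unused real vertex. When a step produces a piece of type $[2]$, that vertex is *discarded*. When a step produces a piece of type $[0]$, that vertex is *retired*.

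An idle step does nothing. A split replaces a piece by its two parts. Neither uses a round.

For a query, Builder chooses distinct pieces of types $T$ and $S$. If both are real, he chooses them so that $u$ and $v$ lie in different blue components. There are two cases.

* If both pieces are real, he selects $uv$. If this edge was coloured earlier, it is red, and he uses that colour without playing a round. A red outcome merges the two pieces. A blue outcome lowers the labels of $u$ and $v$ by one.
* If at least one piece is virtual, he plays no round. He declares the outcome blue and lowers both labels. If one of $u,v$ is real, that vertex acquires a *defect*.

Under these rules the blue graph is always a union of disjoint paths. The label of a real vertex equals 2 minus its blue degree minus its number of defects. Each defect lowers the label of a virtual vertex, so there are at most $2V$ defects in total.

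The required pieces always exist. The stock contains exactly $M+3+\langle z,e_T\rangle$ pieces of each stored type $T$, and this number lies between 3 and $2M+3$. Once the piece containing $u$ is chosen, at most two pieces of type $S$ are unsuitable: that piece itself, and the piece containing the other end of the blue path that ends at $u$.

**Counting.** Let $N$ be the current number of real vertices that have been taken and not discarded. This includes the retired real vertices. Let $r$ be the number of red outcomes and $i$ the number of idle steps. From $z_*\le M$ we get
$$(k+1)r+i\le(k-2)N+M. \tag{2}$$

The label of a discarded vertex has never been lowered, so there have been at most $N+V$ blue outcomes. Each split removes an edge from the stock, so there have been at most $r+V$ splits. The total number of steps is therefore bounded in terms of $N$, and so $N$ eventually reaches any prescribed value $n'$.

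Builder stops as soon as $N\ge n'$. Then $N\le n'+1$. The blue edges form a forest on these $N$ vertices, so by (2) the number of rounds played is at most
$$N+r\le\frac{2k-1}{k+1}N+M .$$

**Joining the paths.** If one of the $N$ vertices has blue degree less than 2, then it lies in the stock or has a defect. So the $N$ vertices are covered by at most $K$ disjoint blue paths, where $K$ depends only on $k$.

While at least two paths remain, Builder proceeds as follows. If some path has fewer than $k$ vertices, he drops it. Otherwise he picks two paths and selects all uncoloured edges between the last $k$ vertices of one and the last $k$ vertices of the other. Since $K_{k,k}\supseteq P_k$, some edge between these two sets is blue, and he uses it to join the paths.

Each operation reduces the number of paths by one, loses at most $2k$ vertices, and uses at most $k^2$ rounds. Taking $n'=n+2kK$ gives a blue $P_n$ within $\frac{2k-1}{k+1}n+O(1)$ rounds. ∎

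## 4. There is no barrier

Suppose that $W$ is a barrier. We derive a contradiction for each $k\in\{5,6,7\}$. By Proposition 4, this proves Theorem 3.

We will apply (W3) only to trees $T,S$ with at most 11 vertices each, so the size limit plays no role. Set $W=+\infty$ on trees containing $P_k$, and $W=0$ on the empty word.

### 4.1 General inequalities

By (W1) and (W2), deleting a leaf with label 0 does not increase $W$. In particular, a tree with all labels 0 has $W\ge0$. We use both facts without comment.

Put
$$b=-W[1],\qquad a=k-2-b .$$
Let $u$ be an open vertex of $T$. Write $T+_uj$ for $T$ with a new leaf of label $j$ attached at $u$. The *double* $T*_uT$ is the join of two copies of $(T,u)$. Applying (W3) with $S=[2]$, $S=[1]$ and $S=T$ gives three rules:
$$W(T)>\min\{W(T^u)+a,\ \ W(T+_u2)-3\}, \tag{A}$$
$$W(T)>\min\{W(T^u)+b,\ \ W(T+_u1)-3-a\}, \tag{B}$$
$$W(T)>\min\big\{W(T^u),\ \ \tfrac12\big(W(T*_uT)-k-1\big)\big\}. \tag{D}$$

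The next lemma is the analogue, for potentials, of the first two stages of the strategy in [2].

**Lemma 5.** We have $\frac{k-5}2<a<\frac32$. Consequently $0<a<\frac32<b$, and
$$W[22]<5-k. \tag{3}$$

*Proof.* Suppose $a\le\frac{k-5}2$. Then $b\ge3+a$ and $b>0$. We show by downward induction on $|P|$ that $W[P1]>W[P]+b$ for every word $P$ with $|P|\le k-1$.

For $|P|=k-1$ the left side is infinite. For shorter $P$, the induction hypothesis gives $W[P11]-3-a>W[P1]$. So (B) at the last vertex of $[P1]$ yields $W[P1]>W[P0]+b\ge W[P]+b$. For the empty word this says $-b>b$, a contradiction.

Now suppose $a\ge\frac32$. We show in the same way that $W[P2]>W[P]+2a$. The induction hypothesis gives $W[Px2]-3>W[Px]$ for $x=1,2$. So two applications of (A) yield
$$W[P2]>W[P1]+a>W[P0]+2a\ge W[P]+2a.$$
For the empty word this says $-(k-2)>2a$, a contradiction.

Finally, $W[1]+a=W[2]+2a>W[2]$. So (A) for $T=[2]$ gives $W[22]<W[2]+3=5-k$. ∎

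The *depth* of a vertex $u$ of $T$ is the number of vertices in a longest path of $T$ starting at $u$. The *value* of an open vertex $u$ is
$$w(T,u)=W(T)-W(T^u).$$

**Lemma 6.** Let $u\in T$ and $v\in S$ be open.

1. If their depths sum to at least $k$, then $w(T,u)+w(S,v)>0$.
2. The value of $u$ exceeds $b$ if its depth is $k-1$. It exceeds $a$ if its depth is $k-2$. It is positive if its depth is at least $k/2$.

*Proof.* In part 1 the join contains $P_k$, so the blue alternative of (W3) holds. Taking $S=[1]$ and $(S,v)=(T,u)$ gives the first and third assertions of part 2.

If $u$ has depth $k-2$, then the new leaf of $T+_u2$ has depth $k-1$. Hence $W(T+_u2)>W(T)+2b>W(T)+3$, and (A) gives $w(T,u)>a$. ∎

If a type $T$ contains $P_{k-1}$, then all its vertices have depth at least $k/2$. Lowering its labels to zero one unit at a time gives
$$W(T)\ge b\,\sigma_{k-1}+a\,\sigma_{k-2}, \tag{C}$$
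where $\sigma_j$ is the sum of the labels of the vertices of depth $j$.

In the rest of the paper, $x$ always ranges over $\{1,2\}$.

### 4.2 The case $k=5$

Here $b=3-a$ and $0<a<\frac32$.

By Lemma 6, $W[200]>2a$. By (C), the double of $[2x0]$ at its middle vertex has $W\ge4b+2a=12-2a$. So the second term in (D) is at least $3-a>a$. Applying (D) for $x=1$ and then for $x=2$ gives $W[2x0]>a$.

By (C), $W[2x11]\ge3b+2a=9-a$. So (B) at the last vertex gives
$$W[2x1]>\min\{a+b,\ 6-2a\}=3 .$$
By Lemma 6, $W[222]>W[221]>3$. Also $W[20]\ge W[2]=-3$. Now (B) and then (A) give
$$W[21]>\min\{W[20]+b,\ W[211]-3-a\}\ge-a,$$
$$W[22]>\min\{W[21]+a,\ W[222]-3\}\ge0 .$$
This contradicts (3).

### 4.3 A lemma for $k=6$ and $k=7$

**Lemma 7.** Let $k\in\{6,7\}$, and let $X$ be a word of length $k-5$ whose first letter is not 0. Then
$$W[2X11]>\min\{b+3a+W[0X00],\ \ 3k-12\}.$$

*Proof.* Note that $3k-12=3b+3a-6$. Let $T=[2X11]$, a path on $k-2$ vertices, and let $u$ be its penultimate vertex. We estimate both terms of (A) at $u$.

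For the first term, $T^u=[2X01]$. Lemma 6 gives $W[2X00]>2a+W[0X00]$, and (C) gives $W[2X011]\ge3b+2a$. By (B) at the last vertex of $T^u$,
$$W(T^u)+a>\min\{b+3a+W[0X00],\ \ 3b+2a-3\}.$$
Here $3b+2a-3>3k-12$, because $a<3$.

For the second term, let $T_j=T+_uj$, and call the new leaf $v$. For $j=1,2$, the tree $T_j+_v1$ contains $P_{k-1}$. In this tree, the first vertex of $T$ and the newest leaf have depth $k-1$. The second vertex of $T$, the last vertex of $T$, and $v$ have depth $k-2$. So (C) gives $W(T_j+_v1)\ge3b+(j+2)a$, and (B) at $v$ gives
$$W(T_j)>\min\{W(T_{j-1})+b,\ \ 3b+(j+1)a-3\}.$$
Combine the cases $j=1,2$, using $W(T_0)\ge W(T)$, $b>a$ and $2b>3$. This gives
$$W(T_2)-3>\min\{W(T),\ 3k-12\}.$$

By (A), either $W(T)>W(T^u)+a$ or $W(T)>W(T_2)-3$. In the first case the first estimate proves the lemma. In the second case the last display forces $W(T)>3k-12$. ∎

### 4.4 The case $k=6$

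Here $b=4-a$ and $\frac12<a<\frac32$. Open vertices of depth at least 3 have positive value.

We have $W[0x00]>0$ and $b+3a=4+2a>5$, so Lemma 7 gives $W[2x11]>5$. All vertices of a four-vertex path have depth at least 3, so raising labels increases $W$. Therefore
$$W[2xyz]>5\qquad\text{for all }x,y,z\in\{1,2\}. \tag{4}$$

The double of $[2x0]$ at its middle vertex is $[2xx2]$ with two extra leaves of label 0. By (4), the second term in (D) exceeds $-1$. Since $W[200]>0$, applying (D) for $x=1$ and then for $x=2$ gives $W[2x0]>-1$.

Using (4) again, rules (B) and (A) at the last vertex give
$$W[2x1]>\min\{b-1,\ 2-a\}=2-a,\qquad W[222]>2. \tag{5}$$

By (3), $W[22]<-1$. Apply (A) in turn to $[22]$, to the first vertex of $[21]$, and to $[11]$. Each time (5) excludes the second term, and we obtain
$$W[21]<-1-a,\qquad W[11]<-1-2a,\qquad W[10]<-1-3a<-\tfrac52. \tag{6}$$

So the open vertex of $[10]$ has depth 2 and value less than $-\frac52$. By Lemma 6(1), open vertices of depth 4 have value greater than $\frac52$. It follows that
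$$W[2112]>10\qquad\text{and}\qquad W[2x00]>W[x00]+5 .$$

The second inequality excludes the second term of (A) at the first vertex of $[x00]$. Hence $W[200]>2a>1$. Rule (D) at the middle vertex of $[210]$ now gives
$$W[210]>\min\big\{W[200],\ \tfrac12(10-7)\big\}>1 .$$
Finally, (A) gives
$$W[10]>\min\{W[00]+a,\ W[210]-3\}>-2,$$
which contradicts (6).

### 4.5 The case $k=7$

Here $b=5-a$ and $1<a<\frac32$. Open vertices of depth at least 4 have positive value. In particular,
$$m_x:=W[0x000]>0 .$$
In this subsection, $y$ ranges over $\{0,1,2\}$.

**Paths on five vertices.** We claim that
$$W[2xy11]>\min\{7+m_x,\ 9\}. \tag{7}$$
For $y=0$ this follows from Lemma 7, since $b+3a=5+2a>7$.

For $y\ge1$, apply (D) at the middle vertex. By (C), the double has $W\ge2(3b+2a)$. So the second term in (D) is at least $3b+2a-4=11-a>9$, and (7) follows by induction on $y$.

**Paths on four vertices.** We claim that
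$$W[2xy0]>0. \tag{8}$$
For $y=0$, lower the labels of $[2x00]$ to zero one unit at a time. This writes $W[2x00]-W[0000]$ as a sum of two values at depth 4 and at most two values at depth 3. Pair each depth-3 value with a different depth-4 value. By Lemma 6, each pair has positive sum, and an unpaired depth-4 value is positive.

For $y\ge1$, apply (D) at the third vertex. By (C), the double has $W\ge4b$. So the second term is at least $2b-4>0$, and (8) follows by induction on $y$.

By (7), (8) and rule (B) at the last vertex,
$$W[2xy1]>\min\{W[2xy0]+5-a,\ \ 4-a+m_x,\ \ 6-a\}>4-a. \tag{9}$$
Lemma 6 and (7) give $W[2xy22]>W[2xy11]>7$. So (A) at the last vertex gives
$$W[2xy2]>4. \tag{10}$$
By (8), (10) and rule (A) at the third vertex,
$$W[2210]>\min\{W[2200]+a,\ W[2212]-3\}>1 .$$
Substituting this into (9) gives
$$W[2211]>\min\{4-a+m_2,\ 6-a\}. \tag{11}$$

**Paths on three vertices.** We have $W[0x0]\ge W[x]\ge-5$. Apply (A) at the first vertex twice, bounding the second term by (8):
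$$W[1x0]>\min\{a-5,\,-3\}>-4,\qquad W[2x0]>\min\{a-4,\,-3\}=-3 .$$
So (B) at the last vertex gives
$$W[2x1]>\min\{2-a,\ W[2x11]-3-a\}. \tag{12}$$
By (9) and (12),
$$W[211]>1-2a. \tag{13}$$

Next we show that
$$W[221]>1-a. \tag{14}$$
If $m_2\ge a$, then (11) gives $W[2211]>4$, and (14) follows from (12).

Suppose instead that $m_2<a$. The values of the open vertices of $[02000]$ and $[01000]$ sum to at most $m_2$. So one of these two types, call it $S$, has an open vertex $v$ of depth 4 with $w(S,v)<a/2$.

By Lemma 6(1), $W[100]>-a/2$. By (A) and (9),
$$W[101]>\min\{W[100]+a,\ W[2101]-3\}>1-a .$$

Now apply (W3) to $(S,v)$ and the middle vertex of $[1x1]$. In the join $J$, the two ends of $[1x1]$ have depth 6 and its middle vertex has depth 5. Lowering these three labels to zero and then deleting the three vertices shows that $W(J)>2b+a+W(S)$. The two alternatives of (W3) are therefore as follows.

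* The red alternative implies $W[1x1]>2b+a-8=2-a>0$.
* The blue alternative implies that the middle vertex of $[1x1]$ has value greater than $-a/2$.

Using this for $x=1$ and then for $x=2$, we get $W[111]>1-\frac32a$ and $W[121]>1-2a$. Rule (A) at the first vertex of $[221]$, together with (9), gives
$$W[221]>\min\{W[121]+a,\ W[2221]-3\}>1-a .$$
This proves (14).

**The contradiction.** We have $W[10]\ge W[1]=a-5$. Apply (A) four times, using (10), (13) and (14):
$$\begin{aligned}
W[11]&>\min\{W[10]+a,\ W[211]-3\}\ge-2-2a,\\
W[21]&>\min\{W[11]+a,\ W[221]-3\}\ge-2-a,\\
W[222]&>\min\{W[221]+a,\ W[2222]-3\}\ge1,\\
W[22]&>\min\{W[21]+a,\ W[222]-3\}\ge-2 .
\end{aligned}$$
The last line contradicts (3).

So no barrier exists for $k\in\{5,6,7\}$. This completes the proof of Theorem 3, and hence of Theorem 1. ∎
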